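\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}

\title[Class numbers in $\ZZ_p^d$-towers of any dimension]
{Class numbers and unit roots in $\ZZ_p^d$-towers of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan proved Greenberg's conjecture for function fields of curves over a finite
field of characteristic $p$: along a finitely ramified $\ZZ_p^d$-tower, the
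$p$-adic valuation of the class number is eventually a polynomial in $p^n$ and
$n$. We prove this for function fields of every dimension. We also prove it in
every cohomological degree, for the value at $1$ of each factor of positive
weight of the zeta function. Resolution of singularities is not assumed.
Finally, for towers without constant extension, we show that all growth of the
$p$-part of the class number comes from finitely many towers of curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a function field of dimension $m\geq 1$ over the finite field $\FF_q$
of characteristic $p$, that is, the field of rational functions on a
geometrically integral $m$-dimensional variety over $\FF_q$. Fix $d\geq 1$ and a
tower
$$K=K_0\subset K_1\subset\cdots\subset K_\infty,\qquad
G=\Gal(K_\infty/K)\cong\ZZ_p^d,\qquad \Gal(K_n/K)=G/p^nG.$$
We call the tower \emph{finitely ramified} if it is unramified over some smooth
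variety with function field $K$. By purity of the branch locus, this means that
only finitely many prime divisors of a given normal projective model ramify.
Nothing is assumed about the branch divisor or the conductors, and constant field
extensions are allowed.

Let $\Alb(K_n)$ be the Albanese variety of $K_n$, which is universal for rational
maps to abelian varieties. The \emph{class number} $h_n=h(K_n)$ is the number of
its points over the constant field of $K_n$. This is also the number of rational
points of the dual Picard variety, which parametrizes the divisor classes
algebraically equivalent to zero. The \emph{$p$-rank} $r_p(K_n)$ is the $p$-rank
of $\Alb(K_n)$. For $m=1$ these are the usual class number and $p$-rank.

Greenberg's conjecture \cite[\S7]{CM} predicts that in a $\ZZ_p^d$-tower of global
fields, $v_p(h_n)$ is eventually a polynomial in $p^n$ and $n$. For function
fields of curves, the case $d=1$ goes back to Mazur--Wiles \cite{MW} and
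Gold--Kisilevsky \cite{GK}. For general $d$, the asymptotic formulas of
Cuoco--Monsky \cite{CM} and Monsky \cite{Mo2} were carried over by Li--Zhao
\cite{LZ}. The exact formula is due to Wan \cite{Wa1}.

\begin{Thm}[Wan]\label{wan}
Suppose that $m=1$ and that the tower is finitely ramified. There is a polynomial
$E(x,y)\in\QQ[x,y]$, of total degree at most $d$ and degree at most $1$ in $y$,
such that $v_p(h_n)=E(p^n,n)$ for all large $n$.
\end{Thm}

The same formula has since been proved for towers of graphs, see \cite{Kt} and the
references there. The passage from curves to varieties of higher dimension is
mentioned as a further direction in \cite{Wa2}, and we know of no earlier class
number formula for ramified towers with $m\geq2$, even when $d=1$. Our first
result removes the restriction on the dimension.

\begin{Thm}\label{class}
Let $K_\infty/K$ be a finitely ramified $\ZZ_p^d$-tower of function fields of any
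dimension. There are polynomials $E(x,y)\in\QQ[x,y]$ and $R(x)\in\QQ[x]$ of total
degree at most $d$, with $\deg_yE\leq1$, such that for all large $n$,
$$v_p(h_n)=E(p^n,n),\qquad r_p(K_n)=R(p^n).$$
\end{Thm}

In higher dimension, the class number accounts for only one factor of the zeta
function. If $K_n$ has a smooth projective model $Y_n$ over its constant field,
then
$$Z(Y_n,s)=\prod_{i=0}^{2m}P_i(Y_n,s)^{(-1)^{i+1}},\qquad h_n=P_1(Y_n,1),$$
where $P_i(Y_n,s)\in 1+s\ZZ[s]$ is pure of weight $i$. For $i\geq1$ put
$e_i(K_n)=v_p(P_i(Y_n,1))$, and let $u_i(K_n)$ be the number of reciprocal roots
of $P_i(Y_n,s)$ that are $p$-adic units. These integers depend only on $K_n$ and
vanish for $i>m$. In Section 2 we define them without assuming that $Y_n$ exists.
Theorem \ref{class} is the case $i=1$ of our main theorem.

\begin{Thm}\label{main}
Let $K_\infty/K$ be a finitely ramified $\ZZ_p^d$-tower of function fields of any
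dimension, and let $i\geq1$. There are polynomials $E_i(x,y)\in\QQ[x,y]$ and
$R_i(x)\in\QQ[x]$ of total degree at most $d$, with $\deg_yE_i\leq1$, such that
for all large $n$,
$$e_i(K_n)=E_i(p^n,n),\qquad u_i(K_n)=R_i(p^n).$$
In particular, for any choice of smooth projective models $Y_n$, the residue of
$Z(Y_n,s)$ at $s=1$ has valuation $\sum_{i=1}^m(-1)^{i+1}E_i(p^n,n)$ for all
large $n$.
\end{Thm}

We can also say where the growth of $v_p(h_n)$ comes from. A \emph{pencil} is a
subfield $F\subset K$ of dimension one that is algebraically closed in $K$. For
$0\leq n\leq\infty$, let $F_n$ be the algebraic closure of $F$ in $K_n$.

\begin{Thm}\label{pencil}
Let $K_\infty/K$ be a finitely ramified $\ZZ_p^d$-tower with no constant
subextension. There are finitely many pencils $F^{(1)},\dots,F^{(w)}$, each with
$F^{(j)}_\infty/F^{(j)}$ infinite, and integers $c,c'$ such that for all
large $n$,
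$$v_p(h_n)=c+\sum_{j=1}^w v_p\big(h(F^{(j)}_n)\big),\qquad
r_p(K_n)=c'+\sum_{j=1}^w r_p(F^{(j)}_n).$$
In particular, if no $\ZZ_p$-subtower is pulled back from a curve, then $v_p(h_n)$
and $r_p(K_n)$ are eventually constant.
\end{Thm}

Wan partitions the characters of $G$ by their ramification locus, interpolates the
L-values on each part by a $T$-adic L-function, and applies a theorem of Monsky
\cite{Mo1} on power series. We keep the last step. The first two do not suffice
when $m\geq2$. The $T$-adic L-function of an open variety is still available
\cite{EK}, but it only gives an alternating product over all degrees, and it omits
the boundary. The boundary is no longer a fixed finite set of points: the
normalizations of a fixed model in the $K_n$ can acquire new wild singularities at
each level.

Instead, we write $K$ as an iterated fibration in curves, and compute the unit
root cohomology one curve at a time from Galois representations alone (Sections 3
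and 4). The main input is the full faithfulness theorem of de Jong \cite{dJ2} and
Kedlaya \cite{Ke}. The resulting formula involves no model of $K_n$, and so it can
be applied to the universal character of $G$ (Section 5). Theorem \ref{pencil} is
proved in Section 6. It is modelled on the theorems of Beauville \cite{Be} and
Arapura \cite{Ar} on rank one local systems on complex varieties.

\section{Unit root cohomology and the reduction to characters}

For a field $k$ of characteristic $p$, let $\bar k$ be an algebraic closure and
$G_k=\Aut(\bar k/k)$. For a proper $k$-scheme $Y$ put
$$\bar Y=(Y\otimes_k\bar k)_{\rm red},\qquad
H^i(Y/k)=H^i_{\rm et}(\bar Y,\ZZ_p)\otimes\Qb .$$
Constructible $p$-power torsion sheaves on $\bar Y$ have finite cohomology, which
vanishes in degrees above $\dim Y$ \cite[X, XIV]{SGA4}. The space $H^i(Y/k)$ is a
finite dimensional representation of $G_k$. Call $Y$ \emph{good} if it is smooth
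and projective over a finite extension of $k$. In this case $\bar Y$ is smooth, and
\begin{equation}\label{crys}
H^i_{\rm et}(\bar Y,\QQ_p)=H^i_{\rm crys}(\bar Y)[1/p]^{\varphi=1},
\end{equation}
where $\varphi$ is the crystalline Frobenius \cite[II.5]{Il}. If moreover $k$ is
finite, the eigenvalues of the geometric Frobenius $\Frob$ on $H^i(Y/k)$ are the
unit reciprocal roots of $P_i(Y,s)$, see \cite{KM}.

Let $L/k$ be finitely generated. A \emph{$k$-model above $L$} is an integral proper
$k$-scheme $Y$ together with an identification of $k(Y)$ with a finite extension
of $L$ inside $\bar L$. These form a directed system under domination. The good
ones are cofinal, by de Jong \cite[4.1, 4.2]{dJ1}. Put
$$\HH^i(L/k)=\varinjlim_Y H^i(Y/k).$$
This space does not change if $L$ is replaced by a finite extension. The group
$G_L$ acts on it by changing the identifications. This action has open
stabilizers, and it commutes with the action of $G_k$.

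\begin{Def}
For a character $\chi:G_L\to\Qb^*$ of finite order, let $H^i(L/k,\chi)$ be the
direct summand of $\HH^i(L/k)$ on which $G_L$ acts by $\chi^{-1}$. It is a
representation of $G_k$. Put $H^i(L/k)=H^i(L/k,1)$.
\end{Def}

For example, if $k$ is algebraically closed in $L$, then $\HH^0(L/k)$ is the space
of locally constant functions on $G_k$, with the two groups acting by translation
on opposite sides. Hence
\begin{equation}\label{H0}
H^0(L/k,\chi)\cong
\begin{cases}\chi&\text{if $\chi$ factors through $G_L\to G_k$},\\
0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is a form of the known birational invariance of the part of
cohomology of slope less than $1$; compare \cite{Es,CR}.

\begin{Lem}\label{bir}
\begin{enumerate}
\item If $Y$ is a good model, then $H^i(Y/k)\to H^i(k(Y)/k)$ is bijective.
\item The space $H^i(L/k,\chi)$ has finite dimension. If $k$ is finite, it is pure
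of weight $i$.
\item If $k$ is finite and algebraically closed in $L$, then
$H^1(L/k)=H^1(\Alb(L)/k)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $f:Y'\to Y$ be a morphism of good models, of dimension $r$. On crystalline
cohomology, $f^*$ and $f_*$ commute with $\varphi$, and $f_*f^*$ is multiplication
by a positive integer. By \eqref{crys}, $H^i(Y/k)$ injects into the limit.

Suppose that $\alpha\in H^i(Y'/k)$ is invariant under $G_{k(Y)}$ in the limit. The
correspondence $f^*f_*$ is given by an $r$-cycle supported on
$\bar Y'\times_{\bar Y}\bar Y'$. In this cycle, the components that dominate a
component of $\bar Y$ have positive multiplicities. Each component $Z$ of the
cycle acts by a positive multiple of $p_{2*}p_1^*$, where $p_1,p_2$ are the
projections from a smooth projective alteration of $Z$.

If $Z$ dominates a component of $\bar Y$, then $p_1^*\alpha=p_2^*\alpha$, by the
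invariance of $\alpha$ and the injectivity just proved. So $Z$ acts on $\alpha$
through a degree. Otherwise, we can choose the alteration so that $p_2$ factors
through a smooth projective variety of dimension less than $r$, all of whose slopes
are less than $r$. Then $p_2^*$ kills the slope $r$ part of $H^{2r-i}_{\rm crys}$.
By Poincar\'e duality, $p_{2*}$ kills the slope zero part of $H^i_{\rm crys}$, so
$Z$ kills $\alpha$. Since $G_k$ permutes the components of $\bar Y'$ transitively,
we get $f^*f_*\alpha=N\alpha$ with a constant $N>0$. Thus $\alpha$ comes from $Y$.

(2) If $Y$ is good and $\chi$ is trivial on $G_{k(Y)}$, then
$H^i(L/k,\chi)\subset H^i(Y/k)$ by (1).

(3) For $L'/L$ finite, let $A(L')$ be the product of the Albanese varieties of the
factors of $L'\otimes_k\bar k$. For an abelian variety $B/\bar k$, the group
$\Hom(A(L'),B)$ is $B(L'\otimes_k\bar k)$ modulo locally constant maps. So for
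$L'/L$ normal, $A(L)$ is isogenous to the coinvariants of $\Aut(L'/L)$ on $A(L')$.
For good $Y$ we have $H^1(Y/k)=H^1(A(k(Y))/\bar k)$. Now pass to the limit and take
$G_L$-invariants.
\end{proof}

Let $k_n$ be the constant field of $K_n$. For $i\geq1$ we define
$$e_i(K_n)=v_p\det\big(1-\Frob\mid H^i(K_n/k_n)\big),\qquad
u_i(K_n)=\dim H^i(K_n/k_n).$$
The determinant is nonzero by purity. If $v_p(\alpha)>0$, then $1-\alpha$ is a
unit. So Lemma \ref{bir} shows that these definitions agree with those of the
introduction, and that $e_1(K_n)=v_p(h_n)$ and $u_1(K_n)=r_p(K_n)$.

For the rest of this section let $k=\FF_q$. Let $X$ be the group of characters
$G\to\Qb^*$ of finite order, and $X_n$ the subgroup killed by $p^n$. Each
$\chi\in X$ extends to a homomorphism on
$\Lambda=\ZZ_p[[G]]\cong\ZZ_p[[T_1,\dots,T_d]]$. For a $\Lambda$-module $M$ we write
$M_\chi=M\otimes_{\Lambda,\chi}\Qb$. The representation
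$H^i(K_n/k)=\bigoplus_{\chi\in X_n}H^i(K/k,\chi)$ is induced from $H^i(K_n/k_n)$.
Therefore
\begin{equation}\label{sum}
\begin{split}
e_i(K_n)&=\sum_{\chi\in X_n}v_p\det\big(1-\Frob\mid H^i(K/k,\chi)\big),\\
[k_n:k]\,u_i(K_n)&=\sum_{\chi\in X_n}\dim H^i(K/k,\chi).
\end{split}
\end{equation}

Call a subset of $X$ \emph{closed} if it is a finite union of cosets of subgroups.
This is a noetherian topology, whose irreducible closed sets are the cosets of the
divisible subgroups. We use two results of Monsky
\cite[Theorems 2.6 and 5.6]{Mo1}.

\begin{Thm}[Monsky]\label{monsky}
Let $f\in\Lambda$. The set $\{\chi\in X:\chi(f)=0\}$ is closed. If $S\subset X$ is
a Boolean combination of closed sets, then for large $n$ the sum of $v_p(\chi(f))$
over the $\chi\in S\cap X_n$ with $\chi(f)\neq0$ is a rational polynomial in $p^n$
and $n$, of total degree at most $d$ and degree at most $1$ in $n$.
\end{Thm}

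This reduces Theorem \ref{main} to the following statement, which will be proved in
Section 5.

\begin{Thm}\label{family}
Let $\mathfrak p$ be a prime ideal of $\Lambda$, let $\Lambda'=\Lambda/\mathfrak p$,
and let $i\geq0$. There are a finitely generated $\Lambda'$-module $M$ with a linear
action of $G_k$, and a nonzero $g\in\Lambda'$, such that
$$H^i(K/k,\chi)\cong M_\chi$$
as representations of $G_k$, for every $\chi\in X$ with $\chi(\mathfrak p)=0$ and
$\chi(g)\neq0$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{family}]
Replacing $g$ by a multiple, we may suppose that $M[1/g]$ is free. Then
$\det(1-\Frob)$ is an element of $\Lambda'[1/g]$. Apply noetherian induction on
${\rm Spec}\,\Lambda$ and the first part of Theorem \ref{monsky}. We obtain a finite
partition of $X$ into Boolean combinations $S$ of closed sets with the following
property. On $S$, the dimension of $H^i(K/k,\chi)$ is constant, and
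$$\det\big(1-\Frob\mid H^i(K/k,\chi)\big)=\chi(a_S)/\chi(b_S),$$
where $a_S,b_S\in\Lambda$ and $\chi(b_S)\neq0$. By purity, $\chi(a_S)\neq0$ as well.
The formula for $e_i(K_n)$ now follows from \eqref{sum} and the second part of
Theorem \ref{monsky}.

For large $n$, a coset of a subgroup meets $X_n$ in $cp^{en}$ elements, where $c$
and $e\leq d$ are constants. By inclusion and exclusion,
$[k_n:k]\,u_i(K_n)=\widetilde R(p^n)$ for a polynomial $\widetilde R$ of degree at
most $d$. The degree $[k_n:k]$ is either eventually constant or always equal to
$p^n$. In the second case, the integrality of $u_i(K_n)$ forces
$\widetilde R(0)=0$. In both cases we can divide.
\end{proof}

\section{The case of a formal disk}

We need a version for $\QQ_p$-coefficients of the local invariant cycle theorem
\cite[3.6]{De}. Related $p$-adic statements are in \cite{CT} and, in mixed
characteristic, in \cite{Wu}.

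\begin{Prop}\label{disk}
Let $\kappa$ be an algebraically closed field of characteristic $p$, and put
$F=\kappa((t))$. Let $Y$ be a regular scheme, projective and flat over
$\kappa[[t]]$, with special fibre $Y_0$. Then the specialization map
$$H^i(Y_0,\QQ_p)=H^i(Y,\QQ_p)\longrightarrow H^i(Y_{\bar F},\QQ_p)^{G_F}$$
is bijective.
\end{Prop}

\begin{proof}
\emph{Step 1: reduction to the semistable case.} We may suppose that $Y$ is
integral. If $\iota:Z\to Y$ is closed of codimension at least $c\geq1$, then
\begin{equation}\label{purity}
R^a\iota^!\,\ZZ/p^N=0\qquad(a\leq c).
\end{equation}
Indeed, it is enough to take $N=1$ and use the Artin--Schreier sequence. The local
cohomology of $\mathcal O_Y$ along $Z$ vanishes below degree $c$. In degree $c$ it
embeds in the sum of the modules $H^c_{\mathfrak m_z}(\mathcal O_{Y,z})$ over the
points $z\in Z$ of codimension $c$. On these, the $p$-th power map multiplies pole
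orders by $p$, so it has no nonzero fixed vector.

By \cite[6.5]{dJ1}, there is an alteration $g:Y'\to Y$ with $Y'$ projective and
strictly semistable over a finite extension $\kappa[[t']]$ of $\kappa[[t]]$. Let
$U\subset Y$ be a dense open set over which $g$ is finite and flat, and let
$\iota:Z\to Y$ be its complement. For $b\geq0$, the sheaf
$\iota^*R^bg_*\ZZ/p^{N'}$ is supported on the part of $Z$ where the fibres of $g$
have dimension at least $b$. This closed set has codimension at least $b+1$ in $Y$.
So \eqref{purity} gives
$$\Hom\big(Rg_*\ZZ/p^{N'},\ \iota_*R\iota^!\,\ZZ/p^N[\epsilon]\big)=0
\qquad(\epsilon=0,1).$$
Hence the trace maps over $U$ extend uniquely to maps $Rg_*\ZZ/p^N\to\ZZ/p^N$, and
these are compatible as $N$ varies. Their composite with pullback is $\deg g$.
Thus the specialization map for $Y$ is a direct summand of the one for $Y'$. The
target of the latter is the same whether we work over $\kappa[[t]]$ or over
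$\kappa[[t']]$. So we may suppose that $Y$ is strictly semistable.

\emph{Step 2: passage to crystalline cohomology.} Let $S=W(\kappa)[[t]]$, with the
logarithmic structure given by $t$, and with $\varphi(t)=t^p$. Let $M^i$ be the
logarithmic crystalline cohomology of $Y$ over $S$. We use its standard properties
\cite[\S6]{Ka}, \cite[\S2]{HK}:
\begin{itemize}
\item The $M^i$ are the cohomology modules of a perfect complex over $S$. This
complex commutes with base change, and modulo $p$ it computes relative
logarithmic de Rham cohomology.
\item The Frobenius induces an isomorphism $\varphi^*M^i[1/p]\cong M^i[1/p]$.
\item The Gauss--Manin operator $\partial=\nabla(t\,d/dt)$ satisfies
$\partial\varphi=p\varphi\partial$.
\end{itemize}
The ring $S[1/p]$ is principal, and $\varphi^*$ multiplies the
$W(\kappa)[1/p]$-dimension of a torsion module by $p$. So $M^i[1/p]$ is free.

On the de Rham complex modulo $p$, the map $\varphi$ is the $p$-th power in degree
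zero and vanishes in positive degrees. By the Artin--Schreier sequence and
d\'evissage, there is therefore a long exact sequence
$$\cdots\to M^{i-1}\xrightarrow{\varphi-1}M^{i-1}\to H^i(Y,\ZZ_p)\to
M^i\xrightarrow{\varphi-1}M^i\to\cdots.$$
The map $\varphi-1$ is bijective on $tM^{i-1}$, by $t$-adic completeness. It is
surjective on $M^{i-1}/tM^{i-1}$, because $\kappa$ is algebraically closed. Writing
$M=M^i$, we get $H^i(Y,\QQ_p)=M[1/p]^{\varphi=1}$. On the other hand, base change
along $S\to W(\bar F)$, $t\mapsto[t]$, together with \eqref{crys}, gives
$$H^i(Y_{\bar F},\QQ_p)^{G_F}
=\big(M\otimes_SW(F^{\rm perf})\big)[1/p]^{\varphi=1}.$$
So specialization is injective. It remains to show that every $v$ in the right side
lies in $M[1/p]$.

\emph{Step 3: descent of a fixed vector.} Let $\mathcal O$ be the $p$-adic
completion of $S[1/t]$, and let $\mathcal O^\dagger\subset\mathcal O$ be the subring
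of overconvergent series. Put $P=(M\otimes_S\mathcal O)/{\rm torsion}$. After
scaling, $v\in P\otimes W(F^{\rm perf})$. Modulo a given power of $p$, the
coordinates of $v$ lie in $\varphi^{-n}(\mathcal O)$ for some $n$. Since
$v=\varphi^nv$, it follows that $v\in P$. Also
$\partial v=p^n\varphi^n\partial v$ for all $n$, so $\partial v=0$.

Kedlaya's theorem \cite[Theorem 5.1]{Ke} says that base extension of
$(\varphi,\nabla)$-modules from $\mathcal O^\dagger$ to $\mathcal O$ is fully
faithful. Applied to the map $\mathcal O\to P$ given by $v$, it shows that
$v\in M\otimes\mathcal O^\dagger[1/p]$.

Let $\mathcal R$ be the Robba ring, and $\mathcal R^+\subset\mathcal R$ the ring of
functions on the open unit disk. We use Dwork's trick. If $A\in{\rm GL}_r(S[1/p])$
is the matrix of $\varphi$ on $M[1/p]$ and
$A_n=A\varphi(A)\cdots\varphi^{n-1}(A)$, then $A_n(t)A_n(0)^{-1}$ converges in
${\rm GL}_r(\mathcal R^+)$. The limit gives a basis of $M\otimes\mathcal R^+$ in
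which $\varphi$ has the constant matrix $A(0)$. In this basis, write
$v=\sum_{n\in\ZZ}v_nt^n\in\mathcal R^r$. The equation $\varphi v=v$ gives $v_n=0$
for $p\nmid n$, and $v_{pn}=A(0)\varphi(v_n)$. So $v_n=0$ for all $n\neq0$. Hence
the coordinates of $v$ in a basis of $M[1/p]$ lie in
$\mathcal R^+\cap\mathcal O^\dagger[1/p]=S[1/p]$.
\end{proof}

\section{The case of a fibration over a curve}

In this section, $k$ is finitely generated over $\FF_q$, and $F/k$ is a finitely
generated regular extension of transcendence degree one. Let $C$ be the regular
projective curve of $F/k$, and $\widetilde C$ the normalization of
$C\otimes\bar k$. The map $\widetilde C\to C\otimes\bar k$ is a universal
homeomorphism, so it does not affect \'etale cohomology.

Let $T$ be an abelian pro-$p$ group with a continuous action of $G_F$, unramified on
a dense affine open set $U\subset C$. If $T$ is finite, then $H^a_c(U_{\bar k},T)$
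is finite for $a=1$ and zero otherwise. Thus
$$H_c(T)=\varprojlim_{T'}H^1_c(U_{\bar k},T/T'),$$
with $T'$ running over the open submodules, is an exact functor of $T$; compare
\cite{Cr}. Let $x$ run over the points of $\widetilde C$ that are not above $U$,
and let $I_x$ be the inertia group at $x$. With $j$ the inclusion of $U$, the
sequence $0\to j_!T\to j_*T\to\bigoplus_xT^{I_x}\to0$ for finite $T$ gives in the
limit a boundary map
\begin{equation}\label{delta}
\delta:\bigoplus_xT^{I_x}\longrightarrow H_c(T).
\end{equation}
Put
$$\Phi^0(T)=\ker\delta=T^{G_{F\bar k}},\qquad \Phi^1(T)={\rm coker}\,\delta.$$
These are the limits of the groups $H^a(\widetilde C,j_*(T/T'))$ for $a=0,1$. They
are $G_k$-modules, and they do not depend on $U$. By choosing lattices, we extend
the additive functors $\Phi^0,\Phi^1$ to finitely ramified $\Qb$-representations
of $G_F$. We extend them further to unions of such representations by taking
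direct limits.

The following result is an analogue of Koll\'ar's decomposition theorem \cite{Ko}.

\begin{Prop}\label{leray}
Let $L/F$ be finitely generated, and let $\chi$ be a character of $G_L$ of finite
order. Then $V^i=H^i(L/F,\chi)$ is finitely ramified on $C$, and there is an
isomorphism of representations of $G_k$
$$H^i(L/k,\chi)\cong\Phi^0(V^i)\oplus\Phi^1(V^{i-1}).$$
\end{Prop}

\begin{proof}
Consider the $k$-models $Y$ above $L$ for which the rational map $f:Y\to C$ is a
morphism. They are cofinal, and their generic fibres $Y_F$ are cofinal among the
$F$-models above $L$. Given $Y$, choose $U$ so that all $R^bf_*\ZZ/p$ are lisse on
$U$. Then so are all $R^bf_*\ZZ/p^N$. In particular $H^b(Y_F/F)$ is finitely
ramified, and hence so is $V^b$.

Let $E^{a,b}(Y)=\big(\varprojlim_NH^a(\widetilde C,R^bf_*\ZZ/p^N)\big)\otimes\Qb$.
The Leray spectral sequence has only the columns $a=0,1$, and it gives
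\begin{equation}\label{ler}
0\to E^{1,i-1}(Y)\to H^i(Y/k)\to E^{0,i}(Y)\to0.
\end{equation}
By proper base change, $E^{0,b}(Y)$ and $E^{1,b}(Y)$ are the kernel and cokernel of
a map with source $\bigoplus_xH^b(Y_x/\bar k)$, namely specialization followed by
$\delta$. So there are natural maps
\begin{equation}\label{comp}
E^{a,b}(Y)\longrightarrow\Phi^a\big(H^b(Y_F/F)\big).
\end{equation}
If $Y$ is good, they are bijective. This follows from Proposition \ref{disk},
applied to $\bar Y\to\widetilde C$ over the completed local ring at each $x$.

The action of $G_L$ on the system of models respects the maps to $C$. Pass to the
limit over good $Y$ and take the $\chi^{-1}$-summands. We obtain an exact sequence
$$0\to\Phi^1(V^{i-1})\to H^i(L/k,\chi)\to\Phi^0(V^i)\to0.$$

We must split this sequence. Following an idea of Deligne, we use the hard
Lefschetz theorem. Let $r$ be the transcendence degree of $L/F$. We may suppose
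that $0\leq i-1\leq r$, since otherwise $V^{i-1}=0$. Choose a good model $Y'\to C$
so large that, inside $\HH^i(L/k)$, we have $H^i(L/k,\chi)\subset H^i(Y'/k)$ and
$\Phi^1(V^{i-1})\subset E^{1,i-1}(Y')$. Choose a model $Y$ dominating $Y'$ whose
generic fibre $Y_F$ is good over $F$. Let $Z_F\subset Y_F$ be a smooth linear
section of dimension $i-1$, and let $Z$ be its closure in $Y$.

The restriction $H^{i-1}(Y_F/F)\to H^{i-1}(Z_F/F)$ has a $G_F$-equivariant left
inverse $\rho$. Indeed, in crystalline cohomology over $\bar F$, restriction
followed by the Gysin map is cup product with the $(r-i+1)$-st power of the
hyperplane class. This is bijective by the hard Lefschetz theorem, which is proved
in \cite{KM} over finite fields and follows in general by specialization. The Gysin
map followed by the inverse of this bijection commutes with $\varphi$ and with
$G_F$, and so defines $\rho$.

The fibres of $Z\to C$ have dimension $i-1$. So the sequence \eqref{ler} for $Z$
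reads $H^i(Z/k)=E^{1,i-1}(Z)$. Using \eqref{comp} for $Z$, we get $G_k$-equivariant
maps
\begin{multline*}
H^i(L/k,\chi)\subset H^i(Y'/k)\to H^i(Z/k)\to\Phi^1\big(H^{i-1}(Z_F/F)\big)\\
\xrightarrow{\ \rho\ }\Phi^1\big(H^{i-1}(Y_F/F)\big)\to\Phi^1(V^{i-1}).
\end{multline*}
The last map is induced by the projection of $\HH^{i-1}(L/F)$ onto $V^{i-1}$. Since
\eqref{ler} and \eqref{comp} are natural for $Z\to Y\to Y'$, the composite is the
identity on $\Phi^1(V^{i-1})$.
\end{proof}

\section{$T$-adic families}

We now prove Theorem \ref{family}. Fix $\Lambda'=\Lambda/\mathfrak p$, with maximal
ideal $\mathfrak m$. In this section, $\chi$ runs over the characters in $X$ that
kill $\mathfrak p$. A statement holds for \emph{general} $\chi$ if there is a nonzero
$g\in\Lambda'$ such that it holds whenever $\chi(g)\neq0$. By generic freeness, the
kernel and cokernel of a map of finitely generated $\Lambda'$-modules commute with
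specialization at general $\chi$.

\begin{Def}
Let $F$ be finitely generated over $\FF_q$. A \emph{family over $F$} is a finitely
generated $\Lambda'$-module with a continuous linear action of $G_F$, unramified
over some smooth $\FF_q$-variety with function field $F$.
\end{Def}

\begin{Lem}\label{step}
Let $F/k$ be as in Section 4, and let $T$ be a family over $F$. For $a=0,1$, the
module $\Phi^a(T)$ is a family over $k$, and $\Phi^a(T)_\chi\cong\Phi^a(T_\chi)$ for
general $\chi$.
\end{Lem}

\begin{proof}
Choose a smooth surjective morphism $\pi:\mathcal U\to\mathcal S$ of smooth affine
$\FF_q$-varieties, with function fields $F$ and $k$, such that $T$ is unramified
over $\mathcal U$. Let $U\subset C$ be the generic fibre.

Since $H_c$ is exact and $\Lambda'$-linear, $H_c(T)\otimes N=H_c(T\otimes N)$ for
every finitely generated $\Lambda'$-module $N$. With $N=\Lambda'/\mathfrak m$, the
topological Nakayama lemma shows that $H_c(T)$ is finitely generated. Hence so are
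the $\Phi^a(T)$. With $N=\chi(\Lambda')$, we see that the target of \eqref{delta}
commutes with every specialization.

Now consider the source. A descending chain of subspaces of
$T\otimes{\rm Frac}(\Lambda')$ is finite. So there are
$\sigma_1,\dots,\sigma_s\in I_x$ such that the kernel $T'$ of
$(\sigma_\nu-1)_\nu:T\to T^s$ is fixed by $I_x$ modulo the torsion of $T$. That
torsion is killed by a single nonzero element, so $T'/T^{I_x}$ is a torsion module.
For general $\chi$, we conclude that $(T^{I_x})_\chi=T'_\chi$ is the common kernel
of the $\sigma_\nu-1$ on $T_\chi$. This space is fixed by $I_x$ and contains
$(T_\chi)^{I_x}$, so it equals $(T_\chi)^{I_x}$. Thus the map \eqref{delta} commutes
with general specialization, and so do its kernel and cokernel.

It remains to control the ramification. Every $T/\mathfrak m^NT$ is an iterated
extension of the finitely many simple constituents $T''$ of $T/\mathfrak mT$. Shrink
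$\mathcal S$ so that all the constructible sheaves $R^b\pi_!T''$ are lisse. Lisse
sheaves are stable under kernels, cokernels and extensions. So
$R^1\pi_!(T/\mathfrak m^NT)$ is lisse for every $N$. Hence $H_c(T)$ and its quotient
$\Phi^1(T)$ are unramified over $\mathcal S$. Finally, the $G_k$-module
$\Phi^0(T)\subset T$ becomes unramified over $\mathcal U$. It is then unramified over
$\mathcal S$, because $\pi$ is smooth and surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $x_1,\dots,x_m$ be a separating transcendence basis of $K/\FF_q$, and let $L_j$
be the algebraic closure of $\FF_q(x_1,\dots,x_j)$ in $K$. Then
$$\FF_q=L_0\subset L_1\subset\cdots\subset L_m=K,$$
and each $L_j/L_{j-1}$ is regular of transcendence degree one. Let $T^0_m=\Lambda'$,
with $G_K$ acting by the universal character $G_K\to G\to\Lambda'^*$. This is a
family over $K$, because the tower is finitely ramified. Put $T^i_m=0$ for
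$i\neq0$. Using the functors attached to $L_j/L_{j-1}$, define
$$T^i_{j-1}=\Phi^0(T^i_j)\oplus\Phi^1(T^{i-1}_j).$$
By Lemma \ref{step}, $T^i_j$ is a family over $L_j$. We claim that
$$(T^i_j)_\chi\cong H^i(K/L_j,\chi)$$
as representations of $G_{L_j}$, for general $\chi$. For $j=m$ this is \eqref{H0}.
Proposition \ref{leray} and Lemma \ref{step} carry the claim from $j$ to $j-1$. We
take $M=T^i_0$.
\end{proof}

This completes the proof of Theorems \ref{class} and \ref{main}.

\section{Class numbers and pencils}

In this section $k=\FF_q$, and the tower has no constant subextension. Thus
$G_{K\bar k}$ maps onto $G$. For a pencil $F$, let $X_F\subset X$ be the subgroup of
characters that factor through $G_K\to G_F$, that is, those trivial on
$G_{K\bar F}$. The extension $F_n/F$ is abelian, with character group
$X_F\cap X_n$.

\begin{Lem}\label{two}
If $F\neq F'$ are pencils in a function field $L$, then $G_{L\bar F}$ and
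$G_{L\bar F'}$ generate an open subgroup of $G_{L\bar k}$. In particular, for $L=K$,
the group $X_F\cap X_{F'}$ is finite.
\end{Lem}

\begin{proof}
The fields $F$ and $F'$ are algebraically independent, so $L\bar k$ is finitely
generated over the function field of the product of the two curves. Hence
$G_{L\bar k}\to G_{F\bar k}\times G_{F'\bar k}$ has open image. The two subgroups in
question are the kernels of the two projections.
\end{proof}

\begin{Prop}\label{jump}
Let $X'\subset X$ be a nontrivial divisible subgroup and $\chi_0\in X$. Suppose that
$H^1(K/k,\chi)\neq0$ for all $\chi$ in a dense subset of $\chi_0X'$. Then
$X'\subset X_F$ for some pencil $F$.
\end{Prop}

\begin{proof}
Let $\theta:G_K\to\ZZ_p^e$ be the quotient of $G$ dual to $X'$.

\emph{Step 1: reductions.} It is enough to find a finite extension $K'/K$ and a
pencil $F'\subset K'$ such that $\theta$ vanishes on $G_{K'\bar F'}$. Indeed, we may
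then take $K'/K$ normal. Every conjugate of $F'$ has the same property, while
$\theta$ vanishes on no open subgroup of $G_{K\bar k}$. By Lemma \ref{two}, $F'$ is
stable under $\Aut(K'/K)$. So $F=F'\cap K$ is a pencil in $K$. Now $\theta$ vanishes
on an open subgroup of $G_{K\bar F}$, and hence on all of it, since $\ZZ_p^e$ is
torsion free.

We may therefore replace $K$ by the field cut out by $\chi_0$, and the tower by the
one cut out by $\theta$. So we assume that $\theta$ is the map $G_K\to G$, and that
$H^1(K/k,\chi)\neq0$ on a dense subset of $X$.

\emph{Step 2: an Iwasawa module.} Put $A_n=\Alb(K_n)$. We view
$H^1(K_n/k)=H^1(A_n/k)$ as a space of homomorphisms $G_{K_n\bar k}\to\Qb$. Let
$\Omega$ be the extension of $K_\infty\bar k$ cut out by all of these homomorphisms,
for all $n$, and put $\mathcal X=\Gal(\Omega/K_\infty\bar k)$. This extension is
generated by pullbacks of \'etale covers of the proper varieties $A_n$. So it is
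unramified at every valuation.

The $\Lambda$-module $\mathcal X$ is finitely generated. To see this, let $C$ be the
normalized geometric generic linear curve section of a projective model of
$K\bar k$. By Bertini's irreducibility theorem \cite[6.3]{Jo}, applied to all finite
covers of the model, the absolute Galois group of the function field of $C$ maps
onto $G_{K\bar k}$. The resulting pro-$p$ cover of $C$, with group
$\Gal(\Omega/K\bar k)$, ramifies at finitely many points, and its inertia groups
inject into $G$. Since $\pi_1(C)$ is topologically finitely generated, so is
$\Gal(\Omega/K\bar k)$. Since $G$ is finitely presented as a pro-$p$ group, the
assertion follows.

The torsion submodule $\mathcal X_{\rm tor}$ is therefore killed by some nonzero
$f\in\Lambda$. By density and Theorem \ref{monsky}, there is a character $\chi$ with
$\chi(f)\neq0$, $\chi^{-1}(f)\neq0$ and $V=H^1(K/k,\chi)\neq0$. Fix $n$ with
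$\chi\in X_n$. Then $V\subset H^1(A_n/k)$ is stable under Frobenius, and every
$c\in V$ vanishes on $\mathcal X_{\rm tor}$.

\emph{Step 3: contraction of the branch divisor.} Let $Y$ be a good model above
$K_n$, with function field $K'$ and constant field $k'$. The rational map $Y\to A_n$
is a morphism. Enlarge $k'$ so that the finitely many prime divisors $D\subset Y$
that ramify in $K'K_\infty/K'$ are geometrically irreducible. Fix such a $D$. Let
$I\subset\Delta\subset G_{K'}$ be inertia and decomposition groups at $D$, and put
$\Delta_0=\Delta\cap G_{K'\bar k}$. Choose $\tau\in I$ with $\theta(\tau)\neq0$.

Let $\sigma\in\Delta_0\cap\ker\theta$. The commutator $[\tau,\sigma]$ lies in
$I\cap\ker\theta$, so it acts trivially on $\Omega$. Thus the image of $\sigma$ in
$\mathcal X$ is fixed by $\theta(\tau)$, and so lies in $\mathcal X_{\rm tor}$. It
follows that for $c\in V$, the restriction $c|_{\Delta_0}$ factors through $\theta$.
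This restriction is therefore invariant under conjugation by $\Delta$, which maps
onto $G_{k'}$. In other words, $(\Frob_{k'}-1)c$ vanishes on $\Delta_0$. But
$\Frob_{k'}-1$ is bijective on $V$, by purity. So all of $V$ vanishes on $\Delta_0$.

By Lemma \ref{bir}, $V$ pulls back to zero on $\Alb(k'(D))$. Let
$A'\subset A_n\otimes k'$ be the sum of the images of the $\Alb(k'(D))$. Then $V$
restricts to zero on $A'$, so $A'$ is a proper abelian subvariety. The morphism
$b:Y\to(A_n\otimes k')/A'$ is nonconstant, and it maps each $D$ to a point.

\emph{Step 4: the image of $b$ is a curve.} We now extend scalars from $k'$ to
$\bar k$. Let $Y_N\to Y$ be the normalization in $K'K_N\bar k$. It has degree
greater than $1$ for large $N$. Let $Z\subset Y$ be an integral closed subscheme
disjoint from all the $D$. The tower is \'etale along $Z$, and $Z$ is defined over a
finite field. So the coordinates of $\theta$ give Frobenius invariant classes in
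$H^1$ of a good model above $Z$. These vanish by purity. Since $G$ is torsion free,
every $Y_N\to Y$ splits completely over the generic point of $Z$.

Suppose that $\dim b(Y)\geq2$. A general hyperplane section of $b(Y)$ misses the
points $b(D)$. By \cite[6.3]{Jo}, its inverse images in $Y$ and in $Y_N$ are
irreducible. For large $N$, this contradicts the splitting just proved.

So $b(Y)$ is a curve. Let $F'$ be the algebraic closure in $K'$ of its function
field. Every $Y_N\to Y$ splits completely over the generic points of all but
finitely many closed fibres of $b$. The number of geometric irreducible components
of the fibres of a morphism is constant on a dense open subset of the base. Hence
$Y_N\to Y$ also splits over the geometric generic fibre. This says that $\theta$
vanishes on $G_{K'\bar F'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Let $F$ be a pencil, $\chi\in X$ and $\psi\in X_F$. Cup product with a generator of
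$H^0(K/F,\psi)$ gives
$$H^1(K/F,\chi\psi)\cong H^1(K/F,\chi)\otimes\psi.$$
Distinct $\psi$ have distinct restrictions to $G_{F\bar k}$. So for fixed $\chi$,
the space $\Phi^0(H^1(K/F,\chi\psi))$ is nonzero for only finitely many $\psi$. Now
use Proposition \ref{leray} and \eqref{H0}. With finitely many exceptions in each
coset of $X_F$, we get
\begin{equation}\label{coset}
H^1(K/k,\chi)\cong
\begin{cases}H^1(F/k,\chi)&\text{if }\chi\in X_F,\\
0&\text{if }\chi\notin X_F.\end{cases}
\end{equation}

Let $\Sigma=\{\chi\in X:H^1(K/k,\chi)\neq0\}$. Apply Proposition \ref{jump} to each
infinite irreducible component of the closure of $\Sigma$. Let
$F^{(1)},\dots,F^{(w)}$ be the distinct pencils obtained. Each $X_{F^{(j)}}$ is
infinite. Apart from a finite set, $\Sigma$ lies in finitely many cosets of these
subgroups, and hence by \eqref{coset} in the subgroups themselves. Their pairwise
intersections are finite, by Lemma \ref{two}. Therefore, for all but finitely many
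$\chi\in X$,
$$H^1(K/k,\chi)\cong\bigoplus_{j:\ \chi\in X_{F^{(j)}}}H^1(F^{(j)}/k,\chi).$$
The theorem follows on summing over $\chi\in X_n$, as in \eqref{sum}.
\end{proof}

\section{An example and further questions}

The invariants $e_i$ with $i\geq2$ can grow even when every class number is prime
to $p$. Let $\{C_n\}$ be the Artin--Schreier--Witt $\ZZ_p$-tower of the projective
line attached to the Teichm\"uller vector $[x+x^{-1}]$. It is totally ramified at
$0$ and $\infty$, and unramified elsewhere. The geometric cohomology group
$H^1_c(\mathbb G_m,\FF_p)$ is $\FF_p$, with trivial Frobenius action. So for
$\chi\neq1$, the space $H^*(\FF_q(x)/\FF_q,\chi)$ is a line in degree one, and its
Frobenius eigenvalue $\alpha_\chi$ is a principal unit of $\ZZ_p[\chi]$. Now let
$K=\FF_q(x,y)$, with the $\ZZ_p$-tower attached to $[x+x^{-1}]+[y+y^{-1}]$. The
K\"unneth formula for $C_n\times C_n$ and Lemma \ref{bir} give
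$$v_p(h_n)=0,\qquad u_2(K_n)=p^n-1,\qquad
e_2(K_n)=\sum_{1\neq\chi\in X_n}v_p(1-\alpha_\chi^2)\geq n.$$

Our method sees only rational cohomology of slope zero, and it leaves three
questions open. First, is there a similar formula for the torsion in
$H^i(\bar Y_n,\ZZ_p)$, or in the N\'eron--Severi group of $Y_n$? Second, if no
$\ZZ_p$-subtower comes from a curve, is the dimension of $\Alb(K_n)$ bounded?
Theorem \ref{pencil} bounds only its $p$-rank. Third, if $u_i(K_n)$ is unbounded,
must some $\ZZ_p$-subtower come from a subfield of dimension at most $i$? For
towers with no constant subextension, Theorem \ref{pencil} is the case $i=1$.

\end{document}
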